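\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,d}
\newcommand{\e}{\operatorname{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
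\newcommand{\lx}{\lessapprox}

\title[A uniform sixth moment]{The sixth moment of a degree two $L$-function, uniformly in the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a holomorphic or Maass newform $f$ of level $N$, any nebentypus and analytic conductor $Q$, we show that $\int_{-T}^T|L(\half+it,f)|^6\dd t\ll_\epsilon Q^{3/2-\eta}T^{2+\epsilon}$. Here $\eta>0$ is absolute and the implied constant does not depend on $f$. Once $T$ exceeds the level times the cube of the weight or spectral parameter, we obtain $(NT^2)^{1+\epsilon}$, which has Weyl strength in the full conductor. The main tool is a large sieve built from Poincar\'e series, whose off-diagonal terms shrink as the spectral family grows.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a \emph{newform} we mean a primitive cusp form $f$ of some level $N$ and nebentypus $\xi$, either holomorphic of weight $k\ge1$, or a Maass form of weight $0$ or $1$ with eigenvalue $\frac14+r^2$. Its Hecke eigenvalues $\lambda_f(n)$ are scaled so that the functional equation of $L(s,f)=\sum\lambda_f(n)n^{-s}$ exchanges $s$ and $1-s$. Put $K=k$ in the first case and $K=1+|r|$ in the second, and let
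\[
  Q=NK^2 .
\]
Up to a bounded factor, $Q$ is the analytic conductor of $f$.

Pearce-Crump \cite{PC} recently proved that the sixth moment of $L(\half+it,f)$ up to height $T$ is $O_{f,\epsilon}(T^{2+\epsilon})$ for each fixed holomorphic newform. Our main result lets $f$ vary with $T$ in any way, and it includes Maass forms.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eta>0$ such that, for every newform $f$, every $T\ge1$ and every $\epsilon>0$,
\begin{align}
  \int_{-T}^T\bigl|L(\half+it,f)\bigr|^6\dd t\ &\ll_\epsilon\ Q^{3/2-\eta}\,T^{2+\epsilon},\label{eq:main1}\\
  \int_{-T}^T\bigl|L(\half+it,f)\bigr|^6\dd t\ &\ll_\epsilon\ (QT)^\epsilon\bigl(NT^2+Q^2\min(Q,T)\bigr).\label{eq:main2}
\end{align}
In particular
\begin{equation}\label{eq:weyl}
  \int_{-T}^T\bigl|L(\half+it,f)\bigr|^6\dd t\ \ll_\epsilon\ (NT^2)^{1+\epsilon}\qquad(T\ge NK^3).
\end{equation}
The same bounds hold for the sum of $|L(\half+it,f)|^6$ over any $1$-spaced subset of $[-T,T]$.
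\end{theorem}

The exponent $\frac32$ of $Q$ corresponds to convexity. Thus \eqref{eq:main1} keeps the factor $T^{2+\epsilon}$ and is subconvex in the conductor of $f$ as well. The constant $\eta$ depends on the saving in the uniform subconvexity theorem of Michel and Venkatesh \cite{MV}, which we use only when $T$ is at most a small power of $Q$. With the explicit saving in Yang's preprint \cite{Yang26}, every $\eta<\frac1{170}$ is admissible. Without either result our proof gives $Q^{3/2+\epsilon}T^{2+\epsilon}$.

One would like the bound $(QT^2)^{1+\epsilon}$ for all $T\ge1$, and we do not prove this. Its case $T=1$ is the Weyl bound in the level aspect for every newform, which is open. Nor do we lower the exponent $2$ of $T$.

\subsection{Background}
For fixed holomorphic $f$ of level one, the Weyl bound $L(\half+it,f)\ll|t|^{1/3+\epsilon}$ is due to Good \cite{Good} and the sixth moment to Jutila \cite{Jutila}. The model for the latter is Heath-Brown's twelfth moment of $\zeta(s)$ \cite{HB}, which de Faveri and Pandey \cite{dFP} have lately improved by a power. The pointwise bound was carried to any fixed level by Booker, Milinovich and Ng \cite{BMN} and by Aggarwal \cite{Aggarwal}.

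The proof in \cite{PC} combines Jutila's Farey dissection with the transformation of \cite{BMN}. Its dependence on $f$ is examined in \cite[Appendix B]{PC}. Subject to a check of constants, it yields $(kN)^{A(\epsilon)}T^{2+\epsilon}$ with $A(\epsilon)$ of order $1/\epsilon$, and the appendix explains why an exponent independent of $\epsilon$ lies beyond that method. The fully uniform bound recorded there is $N^{3/2}T^3$, up to logarithms, for $T\ge k$. Theorem~\ref{thm:main} supplies the missing absolute exponent.

We work instead with moments over a spectral family containing $f$. At level one, second and fourth moments of this kind with large $t$ were estimated by Jutila \cite{Jutila04} and by Jutila and Motohashi \cite{JM}. Balkanova and Frolenkov \cite{BF} evaluated a second moment at prime power level uniformly in $t$. Khan \cite{Khan} and Yang \cite{Yang23} deduced from a second moment the Weyl bound for $L(\half,f\otimes\chi)$ when the level of $f$ and the modulus of $\chi$ are coprime and of the same size. This is the counterpart of the endpoint $T\asymp N$ in \eqref{eq:weyl}. Other borrowed ideas are credited where they occur.

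\subsection{Applications}
A single point is a $1$-spaced set, so Theorem~\ref{thm:main} contains two pointwise bounds.

\begin{corollary}\label{cor:point}
For every newform $f$ and all real $t$,
\[
  L(\half+it,f)\ll_\epsilon Q^{1/4-\eta/6}(1+|t|)^{1/3+\epsilon}.
\]
If $|t|\ge NK^3$, then $L(\half+it,f)\ll_\epsilon(Nt^2)^{1/6+\epsilon}$.
\end{corollary}

For instance, an elliptic curve over $\mathbb Q$ of conductor $N$ satisfies the hybrid Weyl bound at all heights $|t|\ge8N$. Cauchy's inequality and Lemma~\ref{lem:second} give a fourth moment.

\begin{corollary}\label{cor:fourth}
For every newform $f$ and $T\ge1$ we have $\int_{-T}^T|L(\half+it,f)|^4\dd t\ll_\epsilon Q^{1-\eta/2+\epsilon}T^{3/2+\epsilon}$. If $T\ge NK^3$, the integral is $\ll_\epsilon(NT^2)^{3/4+\epsilon}$.
\end{corollary}

\subsection{Outline of the proof}
No implied constant depends on $f$. Until Section~\ref{sec:final} we suppose that $T\ge K$, and we put $P=2NT$. The notation $A\lx B$ means $|A|\ll_\epsilon P^\epsilon B$ for every $\epsilon>0$. A quantity is \emph{negligible} if it is $O_A(P^{-A})$ for every $A$. A smooth function is \emph{flat} if it is supported in a fixed compact subset of $(0,\infty)^n$ and each of its derivatives is $\lx1$. We fix a small $\delta>0$ and put
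\[
  E=P^\delta .
\]
Constants may depend on $\delta$, and $P$ may be assumed large. An estimate with $\lx$ whose statement does not involve $\delta$ need only be proved up to a factor $E^{O(1)}$. As usual $\e(x)=e^{2\pi ix}$.

Theorem~\ref{thm:main} rests on two estimates. The first counts large values.

\begin{theorem}\label{thm:large}
Let $T\ge K$ and $V>0$. If $|L(\half+it,f)|\ge V$ at $R$ points which are $1$-spaced in $[T,2T]$, then
\[
  R\ \lx\ NT^2V^{-6}+QV^{-2}\min\bigl(1,T^{1/2}V^{-1}\bigr).
\]
\end{theorem}

The second is a pointwise bound, useful when $T$ is small compared with $N$. Throughout, $\theta=\frac7{64}$.

\begin{theorem}\label{thm:point}
If $T\ge K^{5/2}$ and $T\le t\le2T$, then
\[
  \bigl|L(\half+it,f)\bigr|^4\ \lx\ NT^{4/5}+N^{1/2+\theta}T^2 .
\]
\end{theorem}

Both start from the large sieve of Section~\ref{sec:sieve}. It places $f$ in a family of about $ND$ forms, where $D\gg K^2$ is free. In Section~\ref{sec:large} we apply it to a linear combination of the values of $L(s,f)$ at all $R$ heights. After Poisson summation, each pair of heights contributes $TD^{-1/2}$ off the diagonal, whatever the level. Hence, roughly,
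\[
  RV^2\ \lx\ ND+RTD^{-1/2},
\]
and the choice $D\approx T^2V^{-4}$ gives $R\lx NT^2V^{-6}$. When $V^2>T$ we amplify as well. For fixed $f$, Sections~\ref{sec:afe} to~\ref{sec:large} already give the theorem of \cite{PC} and its extension to Maass forms.

For Theorem~\ref{thm:point} we apply the sieve to $L(s,f)^2$. Voronoi summation turns the off-diagonal terms into an additive divisor problem, whose spectral expansion involves only forms of level one (Section~\ref{sec:point}). The nebentypus reappears as a twist of these forms. A third application of the sieve, in Section~\ref{sec:twist}, controls the twists.

\section{The approximate functional equation and the second moment}\label{sec:afe}

We use the Hecke relation
\begin{equation}\label{eq:hecke}
  \lambda_f(m)\lambda_f(n)=\sum_{h\mid(m,n)}\xi(h)\lambda_f(mn/h^2)
\end{equation}
and the uniform Rankin--Selberg bounds (see \cite[Section 19]{DFI} and \cite{Li})
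\begin{equation}\label{eq:RS}
  \sum_{n\le x}|\lambda_f(n)|^2\ll_\epsilon x(Qx)^\epsilon,\qquad
  \varrho_f:=\operatorname*{Res}_{s=1}\sum_{n\ge1}\frac{|\lambda_f(n)|^2}{n^s}\ll_\epsilon Q^\epsilon .
\end{equation}
Write $d_1(n)=1$, and $d_2(n)=d(n)$ for the divisor function.

\begin{lemma}\label{lem:afe}
There are flat functions $w_v$, for $|v|\le\log P$, such that for $j\in\{1,2\}$ and $|t|\le2T$
\[
  \bigl|L(\half+it,f)\bigr|^j\ \lx\ 1+\sum_X\int_{|v|\le\log P}\Bigl|\sum_n\frac{d_j(n)\lambda_f(n)}{n^{1/2+it}}w_v\Bigl(\frac nX\Bigr)\Bigr|\dd v ,
\]
where $X$ runs over the powers of two with $1\le X\le E(NT^2)^{j/2}$.
\end{lemma}

\begin{proof}
Let $\gamma(s)$ be the gamma factor of $L(s,f)$ and put $s=\half+it$. A contour shift and the functional equation, as in \cite[Theorem 5.3]{IK}, give $L(s,f)^j=I+\omega\bar I$ with $|\omega|=1$ and
\[
  I=\frac1{2\pi i}\int_{(2)}L(s+u,f)^j\Bigl(N^{u/2}\frac{\gamma(s+u)}{\gamma(s)}\Bigr)^je^{u^2}\frac{du}u .
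\]
Since $T\ge K$, Stirling's formula bounds the gamma ratio by $O_A(T^{\Real u}e^{2|u|})$ for $0\le\Real u\le A$. By \eqref{eq:hecke}, $L(s,f)^2=L(2s,\xi)\sum d(n)\lambda_f(n)n^{-s}$. Insert a smooth dyadic partition of unity $\sum_Xw(n/X)$ in the sum over $n$. For $X>E(NT^2)^{j/2}$, moving the contour far to the right shows that the contribution is negligible. For the other $X$, move it to $\Real u=\sigma:=1/\log P$, where $L(2s+2u,\xi)\ll\log P$, and discard the negligible part $|\Imag u|>\log P$. The lemma follows with $w_v(x)=w(x)x^{-\sigma-iv}$.
\end{proof}

\begin{lemma}\label{lem:second}
If the points $t_\nu$ are $1$-spaced in $[-2T,2T]$, then $\sum_\nu|L(\half+it_\nu,f)|^2\lx N^{1/2}T$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:afe} with $j=1$. By the discrete mean value theorem \cite[Theorem 9.4]{IK} and \eqref{eq:RS}, each block contributes $\lx T+X$.
\end{proof}

This includes the convexity bound $|L(\half+it,f)|^2\lx N^{1/2}T$ for $|t|\le2T$.

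\section{A large sieve from Poincar\'e series}\label{sec:sieve}

For a character $\xi$ whose modulus divides $c$, let
\[
  S_\xi(m,n;c)=\sum_{\substack{d\bmod c\\(d,c)=1}}\xi(d)\e\Bigl(\frac{m\bar d+nd}c\Bigr).
\]
The next proposition is the part of the Kuznetsov formula that follows from Bessel's inequality, in the setting of Cogdell and Piatetski-Shapiro \cite{CPS}. Its test vector is an analytic newvector in the sense of Jana and Nelson \cite{JN}.

\begin{proposition}\label{prop:sieve}
There is an absolute constant $C_0\ge1$, and for each $D\ge1$ a function
\begin{equation}\label{eq:Phi}
  \Phi(x)=x^{-1/2}\e(2x)\phi(x),\qquad x^j\phi^{(j)}(x)\ll_j1,\qquad\phi(x)=0\ \text{ unless }x\gg D,
\end{equation}
with the following property. Let $\xi$ be a character modulo $N'$. Let $\Fc$ be a set of newforms, each having level dividing $N'$, nebentypus inducing $\xi$, and $C_0K^2\le D$. Then for every finitely supported sequence $(\alpha_n)_{n\ge1}$,
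\[
  \sum_{f\in\Fc}\Bigl|\sum_n\alpha_n\lambda_f(n)\Bigr|^2\ll_\epsilon(N'D)^{1+\epsilon}\Bigl(\sum_n|\alpha_n|^2+\Bigl|\sum_{c\ge1,\ N'\mid c}\frac{\Bc(c)}c\Bigr|\Bigr),
\]
where
\[
  \Bc(c)=\sum_{m,n}\alpha_m\bar\alpha_nS_\xi(m,n;c)\,\Phi\Bigl(\frac{\sqrt{mn}}c\Bigr).
\]
\end{proposition}

\begin{proof}
Put
\[
  n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\bar n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
The products $n(x)a(y)\bar n(u)$ are the elements of $\SL_2(\R)$ with positive lower right entry, and Haar measure on them is $y^{-2}dx\,dy\,du$. Let $\Gamma=\Gamma_0(N')$ and $\Gamma_\infty=n(\Z)$. For $\gamma\in\Gamma$ with lower row $(c,d)$ write $\xi(\gamma)=\xi(d)$. Fix non-zero, non-negative functions $\psi\in C_c^\infty(1,2)$ and $\varphi\in C_c^\infty(-1,1)$.

\smallskip\noindent\emph{1. The test vector.}
Let $f\in\Fc$, and let $\pi$ be the archimedean component of its automorphic representation, realised in its Whittaker model. We recall two facts about the Kirillov model \cite{JS,CPS}. Every function in $C_c^\infty(\R^\times)$ is of the form $W(\operatorname{diag}(y,1))$ for a smooth vector $W$. Also $\|W\|^2=\int_{\R^\times}|W(\operatorname{diag}(y,1))|^2dy/|y|$ is an invariant norm. Choose $W$ so that this function is $\psi(y)/y$.

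Together with the new vector at each finite place, $W$ gives a cusp form $F$ on $\SL_2(\R)$ with $F(\gamma g)=\xi(\gamma)F(g)$ for $\gamma\in\Gamma$, and
\[
  \int_0^1F(n(x)g)\e(-mx)\dd x=\frac{\lambda_f(m)}{\sqrt m}W(a(m)g)\qquad(m\ge1).
\]
At $g=a(y)$ the other Fourier coefficients vanish, so
\[
  \int_0^1|F(n(x)a(y))|^2\dd x=\sum_{m\ge1}\frac{|\lambda_f(m)|^2}m|W(a(my))|^2 .
\]
Let $y\to0$. The equidistribution of closed horocycles and \eqref{eq:RS} give
\begin{equation}\label{eq:Fnorm}
  \|F\|^2=\operatorname{vol}\bigl(\Gamma\backslash\SL_2(\R)\bigr)\,\varrho_f\|W\|^2\ll_\epsilon N'(N'D)^\epsilon .
\end{equation}
The functions $F$ attached to different $f$ are orthogonal.

In the Kirillov model the generators of $n(x)$ and $a(y)$ act by $2\pi iy$ and $y\partial_y$. If $\mathsf X$ is the generator of $\bar n(u)$, the Casimir operator is therefore $y^2\partial_y^2+2\pi iy\,\mathsf X$. It acts by the scalar $\frac k2(\frac k2-1)$ or $-\frac14-r^2$. Hence $\|\mathsf XW\|\ll K^2$, and $\|\pi(\bar n(u))W-W\|\ll|u|K^2$. If $C_0$ is large enough, it follows that for $|u|\le1/D$
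\begin{equation}\label{eq:almost}
  \Real\int_0^\infty W(a(y)\bar n(u))\psi(y)\frac{dy}{y^2}=\Real\langle\pi(\bar n(u))W,W\rangle\ge\half\|W\|^2 .
\end{equation}

\smallskip\noindent\emph{2. The Poincar\'e series.}
Define
\[
  \Psi\bigl(n(x)a(y)\bar n(u)\bigr)=\sum_m\frac{\bar\alpha_m}{\sqrt m}\e(mx)\psi(my)\varphi(Du),
\]
and let $\Psi=0$ elsewhere. It is compactly supported modulo $\Gamma_\infty$. Put $\Pc(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\bar\xi(\gamma)\Psi(\gamma g)$. Unfolding and \eqref{eq:almost} give
\[
  |\langle F,\Pc\rangle|=\Bigl|\sum_m\alpha_m\lambda_f(m)\Bigr|\,\Bigl|\int\varphi(Du)\langle\pi(\bar n(u))W,W\rangle\dd u\Bigr|\gg\frac1D\Bigl|\sum_m\alpha_m\lambda_f(m)\Bigr| .
\]
By Bessel's inequality and \eqref{eq:Fnorm}, the sum over $\Fc$ in the proposition is $\ll N'D^2(N'D)^\epsilon\|\Pc\|^2$.

\smallskip\noindent\emph{3. The norm of the series.}
Unfold $\|\Pc\|^2$. The identity coset contributes a constant times $D^{-1}\sum|\alpha_n|^2$, and the coset of $-1$ contributes nothing. A double coset $\Gamma_\infty\gamma\Gamma_\infty$ with lower left entry $c\ne0$ contributes
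\[
  \bar\xi(\gamma)\int_{\SL_2(\R)}\Psi(\gamma g)\overline{\Psi(g)}\dd g .
\]
Replacing $\gamma$ by $\gamma^{-1}$ conjugates this, so we may take $c>0$.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $g=n(x)a(y)\bar n(u)$ and $z=cx+d$. Then $\Psi(\gamma g)=0$ unless $z>0$, in which case
\[
  \gamma g=n\Bigl(\frac ac-\frac1{cz}\Bigr)\,a\Bigl(\frac y{z^2}\Bigr)\,\bar n\Bigl(u+\frac{cy}z\Bigr).
\]
The term $(m,n)$ of the integrand has the phase $\e((ma+nd)/c)\e(-(m/z+nz)/c)$. Substitute $z=v\sqrt{m/n}$, and replace $y$ by $y/n$ and $u$ by $u/D$. The double cosets with a given $c$ then contribute the complex conjugate of $\xi(-1)\Bc(c)/(Dc)$, where
\begin{gather*}
  \Phi(x)=\int_0^\infty\e\bigl(x(v+v^{-1})\bigr)\,\Upsilon(v,D/x)\dd v,\\
  \Upsilon(v,s)=\iint\psi(y/v^2)\psi(y)\varphi(u+sy/v)\varphi(u)\frac{du\,dy}{y^2}.
\end{gather*}
This proves the inequality.

\smallskip\noindent\emph{4. The kernel.}
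The function $\Upsilon$ is fixed, smooth and compactly supported in $(0,\infty)\times\R$. So $\Phi(x)=0$ unless $x\gg D$. With $w=v^{1/2}-v^{-1/2}$ we have $v+v^{-1}=2+w^2$. For a fixed $\Upsilon_1\in C_c^\infty(\R^2)$, Plancherel's theorem now gives
\[
  \e(-2x)\Phi(x)=\int\e(xw^2)\Upsilon_1(w,D/x)\dd w=\frac{\e(1/8)}{\sqrt{2x}}\int\e\Bigl(-\frac{\zeta^2}{4x}\Bigr)\widehat\Upsilon_1(\zeta,D/x)\dd\zeta ,
\]
the transform being in the first variable. Differentiation under the last integral gives \eqref{eq:Phi}.
\end{proof}

\section{The two-height estimate}\label{sec:large}

\begin{proposition}\label{prop:two}
Let $t_1,\dots,t_R$ be $1$-spaced in $[T,2T]$ with $|L(\half+it_\nu,f)|\ge V$. If $D\ge C_0K^2$ and $1\le U\le N^{1/4}$, then
\[
  RV^2\ \lx\ \frac{ND}U+R\Bigl(\frac{TU^2}{D^{1/2}}+T^{1/2}\Bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:second} we may suppose that $T\ge E$ and $D\le T$. Put $N'=N\lceil E^2\rceil$. By Lemma~\ref{lem:afe} there are $M\le EN^{1/2}T$, a flat function $w$ and numbers $\epsilon_\nu$ of modulus one such that $RV\lx R+|S|$, where
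\[
  S=\sum_n\alpha_n\lambda_f(n),\qquad\alpha_n=n^{-1/2}w(n/M)\sum_\nu\epsilon_\nu n^{-it_\nu}.
\]
The first and second derivative tests bound the partial sums of $n^{i\tau}$ over $n\asymp M$ by $O(M/(1+|\tau|)+|\tau|^{1/2})$. Therefore
\begin{equation}\label{eq:alphanorm}
  \|\alpha\|^2:=\sum_n|\alpha_n|^2\ \lx\ R+R^2T^{1/2}M^{-1}.
\end{equation}
If $M\le ND/U$, then Cauchy's inequality and \eqref{eq:RS} give $|S|^2\lx M\|\alpha\|^2$, which suffices. Suppose from now on that $M>ND/U$.

\smallskip\noindent\emph{1. The amplifier.}
We use the amplifier of Duke, Friedlander and Iwaniec \cite{DFI}. If $U\le E$, let $\Ac=\{1\}$. Otherwise, note that $\lambda_f(p)^2-\lambda_f(p^2)=\xi(p)$ forces $\max(|\lambda_f(p)|,|\lambda_f(p^2)|)\ge\half$ for $p\nmid N$. For each prime $p\nmid N'$ in $(U,2U]$ choose $\ell\in\{p,p^2\}$ with $|\lambda_f(\ell)|\ge\half$, and let $\Ac$ be the set of these $\ell$. In both cases $|\Ac|\gg U/E$. By \eqref{eq:hecke},
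\[
  |\Ac|\,S=\sum_m\beta_m\lambda_f(m),\qquad\beta_m=\sum_{\substack{hk\in\Ac\\k\mid m}}\frac{\xi(h)}{\lambda_f(hk)}\,\alpha_{hm/k}.
\]
For a given $m$ only $O(\log P)$ terms have $k>1$, and a given $n$ has only $O(\log P)$ divisors in $\Ac$. Applying Cauchy's inequality separately to the terms with $k>1$ and $k=1$ gives
\begin{equation}\label{eq:betanorm}
  \|\beta\|^2\lx|\Ac|\,\|\alpha\|^2 .
\end{equation}

Apply Proposition~\ref{prop:sieve} to $\beta$, with $\Fc=\{f\}$. Then $\Bc(c)$ is a combination, with bounded coefficients, of $O(|\Ac|^2R^2)$ sums
\[
  \Bc^*(c)=\sum_{m,n}\frac{m^{-it}n^{it'}}{\sqrt{h_1h_2mn}}\,w\Bigl(\frac m{M_1}\Bigr)\bar w\Bigl(\frac n{M_2}\Bigr)S_\xi(k_1m,k_2n;c)\,\Phi\Bigl(\frac{\sqrt{k_1k_2mn}}c\Bigr).
\]
Here $h_ik_i\in\Ac$, $M_i=M/h_i$, and $t,t'$ are two of the heights. Put
\[
  X=(k_1k_2M_1M_2)^{1/2}\le4U^2M\le4ENT,\qquad Z=X/c .
\]
Since $c\ge N'$, only the range $D\ll Z\le4T/E$ occurs.

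\smallskip\noindent\emph{2. Poisson summation.}
Opening the Kloosterman sum and applying Poisson summation in $m$ and $n$, we find
\begin{equation}\label{eq:poisson}
  |\Bc^*(c)|\le\Bigl(\frac{M_1M_2}{h_1h_2Z}\Bigr)^{1/2}\sum_{\substack{d\bmod c\\(d,c)=1}}\ \sum_{\substack{a\equiv k_1\bar d\ (c)\\b\equiv k_2d\ (c)}}\Bigl|\iint g(x,y)e^{i\vartheta(x,y)}\dd x\dd y\Bigr|,
\end{equation}
where $g$ is flat and
\[
  \vartheta(x,y)=-t\log x+t'\log y+4\pi Z\sqrt{xy}+\frac{2\pi}c(aM_1x+bM_2y).
\]
As $Z\ll T/E$, integration by parts shows that the terms outside the range
\begin{equation}\label{eq:abrange}
  |a|\asymp cT/M_1,\qquad|b|\asymp cT/M_2
\end{equation}
are negligible in total.

The Hessian of $\vartheta$ is $\operatorname{diag}(t/x^2,-t'/y^2)+O(T/E)$. So, as a function of $\mathbf x$, the difference $\vartheta(\mathbf x+\mathbf h)-\vartheta(\mathbf x)$ has gradient of size $\asymp T|\mathbf h|$ and higher derivatives $O(T|\mathbf h|)$. Square the integral in \eqref{eq:poisson} and integrate by parts in $\mathbf x$. This gives
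\[
  \Bigl|\iint g\,e^{i\vartheta}\Bigr|^2\lx\int_{\R^2}(1+T|\mathbf h|)^{-3}\dd\mathbf h\ll T^{-2}.
\]

A pair $(a,b)$ occurs for at most $(k_1,c)$ values of $d$, and only if $ab\equiv k_1k_2\pmod c$. Also $cT^2/(M_1M_2)\ge N'T^2/M^2\ge1$. So in the range \eqref{eq:abrange} the non-zero product $ab$ takes $O(cT^2/(M_1M_2))$ values. By the divisor bound, and since $h_1h_2M_1M_2=M^2$,
\[
  \Bc^*(c)\lx(k_1,c)\frac{cT}{MZ^{1/2}}\ll(k_1,c)\frac{cT}{MD^{1/2}} .
\]

\smallskip\noindent\emph{3. The sum over the moduli.}
We have $(k_1,N')=1$, and $c$ runs over the multiples of $N'$ up to $O(X/D)$. Hence
\[
  N'D\sum_{N'\mid c}\frac{|\Bc^*(c)|}c\ \lx\ \frac{TX}{MD^{1/2}}\ \ll\ \frac{TU^2}{D^{1/2}} .
\]
Proposition~\ref{prop:sieve} and \eqref{eq:betanorm} now give
\[
  |S|^2\ \lx\ E^3\,\frac{ND}U\|\alpha\|^2+R^2\,\frac{TU^2}{D^{1/2}} .
\]
The proposition follows from \eqref{eq:alphanorm} and $M>ND/U$.
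\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Assume that $R\ge1$. If $V^2\le ET^{1/2}$, then Lemma~\ref{lem:second} gives $RV^6\lx E^2N^{1/2}T^2$. Otherwise take
\[
  D=C_0K^2+E^2T^2V^{-4},\qquad U=\max\bigl(1,V(ET)^{-1/2}\bigr).
\]
The convexity bound shows that $U\le N^{1/4}$. Both $TU^2D^{-1/2}$ and $T^{1/2}$ are at most $V^2/E$, so the terms containing $R$ on the right of Proposition~\ref{prop:two} are absorbed by the left side. What remains is
\[
  RV^2\ \lx\ ND/U\ \ll\ E^2NT^2V^{-4}+Q\min\bigl(1,(ET)^{1/2}V^{-1}\bigr).\qedhere
\]
\end{proof}

\section{A twisted mean square at level one}\label{sec:twist}

Let $u_j$ run over the Hecke--Maass cusp forms for $\SL_2(\Z)$, with Laplace eigenvalues $\frac14+\kappa_j^2$ and Hecke eigenvalues $\lambda_j(n)$. Mean squares of the following type go back to Bykovskii \cite{Byk}; compare also \cite{Khan,Yang23}.

\begin{proposition}\label{prop:twist}
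Let $\chi$ be primitive modulo $q$, let $w$ be flat and let $|\tau|\le3T$. Suppose that $G\ge1$, $H>0$ and $q,G,H\le P^{10}$. Then
\[
  \sum_{\kappa_j\le G}\Bigl|\sum_n\frac{\lambda_j(n)\chi(n)}{n^{1/2+i\tau}}w\Bigl(\frac nH\Bigr)\Bigr|^2\ \lx\ G^2+q+\frac{qT}G+\frac Hq .
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:sieve} with $N'=1$ and $D=E^2G^2$. The diagonal contributes $\lx D$. Fix $c$ and put $Z=H/c$; we may assume that $Z\gg D\ge E^2$.

Expand $\chi(m)$ and $\bar\chi(n)$ in additive characters modulo $q$. The coefficients have modulus at most $q^{-1/2}$. Open the Kloosterman sum and apply Poisson summation in both variables. For a given $d$, the frequencies are $a/cq$ and $b/cq$, where $a$ and $b$ run once over the classes $q\bar d$ and $qd$ modulo $c$. At most $(c,q)$ values of $d$ give the same pair $(a,b)$. Therefore
\begin{equation}\label{eq:twistB}
  |\Bc(c)|\le\frac{(c,q)}q\,\frac H{Z^{1/2}}\sum_{\substack{ab\equiv q^2\ (c)\\(a,c)=(b,c)=(q,c)}}\Bigl|I\Bigl(\frac aq,\frac bq\Bigr)\Bigr| ,
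\end{equation}
where, after the substitution $m=Hrz$, $n=Hr/z$,
\[
  I(A,B)=\iint g(r,z)z^{-2i\tau}\e\bigl(Zr\,p(z)\bigr)\dd r\dd z,\qquad p(z)=2+Az+B/z ,
\]
with $g$ flat. Integration by parts in the original variables removes the terms in which $|a|+|b|$ exceeds a large fixed power of $P$.

Put $\Delta=|1-AB|$. We claim that
\begin{equation}\label{eq:Ibound}
  I(A,B)\lx E^2\min\bigl(Z^{-1/2},Z^{-1}\Delta^{-1/2}\bigr),
\end{equation}
and that $I(A,B)$ is negligible unless
\begin{equation}\label{eq:Delta}
  \Delta^{1/2}\le E\bigl(Z^{-1/2}+TZ^{-1}\bigr).
\end{equation}

By integration by parts in $r$ we may insert a factor $\varphi_0(Zp(z)/E)$, where $\varphi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. This confines $z$ to $O(1)$ intervals on which $|p(z)|\le2E/Z$. On them the function $p_1(z)=zp'(z)=Az-B/z$ satisfies
\[
  p_1^2=(p-2)^2-4AB=4(1-AB)+O(E/Z),\qquad|zp_1'|=|p-2|\asymp1 .
\]
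If $\Delta<E^2/Z$, then $p_1\ll EZ^{-1/2}$, so the intervals have length $O(EZ^{-1/2})$. If $\Delta\ge E^2/Z$, then $|p'|\asymp\Delta^{1/2}$, so they have length $O(EZ^{-1}\Delta^{-1/2})$. This proves \eqref{eq:Ibound}.

If \eqref{eq:Delta} fails, put $\Lambda=Z\Delta^{1/2}$, so that $\Lambda\ge E(Z^{1/2}+T)\gg E^2$. The derivative in $z$ of the whole phase has size $\asymp\Lambda$. If the intervals are not empty, then $A,B\ll1+\Delta^{1/2}$, so the higher derivatives of the phase are $\ll Z+\Lambda\ll(\Lambda/E)^2$. The $j$th derivative of the amplitude is $\lx(\Lambda/E)^j$. Each integration by parts in $z$ thus saves a factor $E$, and the claim follows.

Write $ab=q^2-ck$, so that $\Delta=c|k|/q^2$. If $ab\ne0$, each $k$ comes from $\lx1$ pairs. Up to a factor $E^{O(1)}$, these pairs contribute to the sum in \eqref{eq:twistB}
\[
  \lx\ Z^{-1/2}+\sum_{k\ne0}\frac q{Z(c|k|)^{1/2}}\ \lx\ Z^{-1/2}+\frac{q^2}H\bigl(Z^{-1/2}+TZ^{-1}\bigr),
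\]
the range of $k$ being given by \eqref{eq:Delta}. If $ab=0$, then $c$ divides $q$, $a$ and $b$, and $\Delta=1$. Only the $O(q/c)$ such pairs with $a,b\ll q$ matter. Thus, again up to $E^{O(1)}$,
\[
  \frac{\Bc(c)}c\ \lx\ (c,q)\Bigl(\frac1q+\frac qH+\frac{qT}{HZ^{1/2}}\Bigr)+\mathbf 1_{c\mid q}\,Z^{-1/2}.
\]
Sum over $c\ll H/D$, use $Z\gg D$, and multiply by $D$. The result is $\lx H/q+q+qTD^{-1/2}+D^{1/2}$, as required.
\end{proof}

\section{The pointwise bound}\label{sec:point}

We prove Theorem~\ref{thm:point}. The passage from the nebentypus to twisted $L$-functions by way of a shifted convolution sum follows Michel \cite{Michel} and Blomer, Harcos and Michel \cite{BHM}. At level one the additive divisor problem is used in this way by Jutila and Motohashi \cite{JM}.

By convexity we may suppose that $T\ge E$. Let $\chi$ be the primitive character inducing $\xi$, let $q$ be its conductor, and put
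\[
  N'=N\lceil E^2\rceil,\qquad N_1=N'/q,\qquad D=C_0T^{4/5}\ge C_0K^2 .
\]
Use Lemma~\ref{lem:afe} with $j=2$, and then Proposition~\ref{prop:sieve} with $\alpha_n=d(n)n^{-1/2-it}w_v(n/X)$. Divide the sum over $c$ smoothly into ranges $c\asymp C$. For some $X\le ENT^2$ and $N'\ll C\ll X/D$ we obtain
\begin{equation}\label{eq:LtoO}
  \bigl|L(\half+it,f)\bigr|^4\lx N'D\,(1+|\Oc|),
\end{equation}
where, with $g$ flat and $Z=X/C$,
\[
  \Oc=\frac1{CXZ^{1/2}}\sum_{N'\mid c}\sum_{m,n}d(m)d(n)\Bigl(\frac nm\Bigr)^{it}S_\xi(m,n;c)\e\Bigl(\frac{2\sqrt{mn}}c\Bigr)g\Bigl(\frac mX,\frac nX,\frac cC\Bigr).
\]
If the range of $C$ is empty, then $\Oc$ is absent. Put $Y=Z/T$ and $G=T^2/Z$. Then
\begin{equation}\label{eq:params}
  GY=T,\qquad E\ll G\ll T^{6/5},\qquad C/N'\le G .
\end{equation}
We shall show that
\begin{equation}\label{eq:goal}
  \Oc\ \lx\ \frac{N_1^\theta}{T\sqrt{N'}}\,G^{1/3}(G+T)^{1/2}\bigl(G+q^{1/2}\bigr).
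\end{equation}
By \eqref{eq:params} this gives $\Oc\lx(N')^{\theta-1/2}T^{6/5}+1$, and Theorem~\ref{thm:point} then follows from \eqref{eq:LtoO}.

\subsection{Voronoi summation}
For $(a,c)=1$ and $\phi\in C_c^\infty(0,\infty)$ we have \cite[Section 4.5]{IK}
\begin{multline*}
  \sum_nd(n)\e\Bigl(\frac{an}c\Bigr)\phi(n)=\frac1c\int(\log x+2\gamma-2\log c)\phi(x)\dd x\\
  +\frac1c\sum_nd(n)\int\Bigl\{4\e\Bigl(\frac{\bar an}c\Bigr)K_0\Bigl(\frac{4\pi\sqrt{nx}}c\Bigr)-2\pi\e\Bigl(-\frac{\bar an}c\Bigr)Y_0\Bigl(\frac{4\pi\sqrt{nx}}c\Bigr)\Bigr\}\phi(x)\dd x .
\end{multline*}
For $z>0$ one has $z^jK_0^{(j)}(z)\ll_jz^{-1/2}e^{-z/2}$, and $Y_0(z)=z^{-1/2}\sum_\pm e^{\pm iz}B_\pm(z)$ with $z^jB_\pm^{(j)}(z)\ll_j1$.

Apply this to the sum over $n$ in $\Oc$. The two oscillating factors $x^{it}$ and $\e(2\sqrt{mx}/c)$ both have increasing phase. So the main term, the terms with $K_0$ and the terms with $B_+$ are negligible, by integration by parts.

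In the terms with $B_-$ put $x=Xu^2$. The oscillating factor becomes
\[
  u^{2it}e^{-i\Lambda u},\qquad\Lambda=4\pi\sqrt X\,(\sqrt n-\sqrt m)/c .
\]
Up to a negligible error we may insert a smooth cutoff to the range of positive $\Lambda\asymp T$. There $h:=n-m$ is positive and the argument of the Bessel function is $\asymp Z+T$. The substitution $u=2tv/\Lambda$ extracts the factor $(2t/\Lambda)^{2it}$ and leaves the phase $2t(\log v-v)$, which is free of $m$, $n$ and $c$. We apply the second derivative test to the remaining integral and to its derivatives in these parameters. The Bessel integral, divided by $c$, is then seen to be
\[
  \frac Z{\sqrt{T(Z+T)}}\Bigl(\frac c{\sqrt n-\sqrt m}\Bigr)^{2it}
\]
times a flat function of $(m/X,\Lambda/T,c/C)$.

Define $\rho>0$ and $y>0$ by
\begin{equation}\label{eq:rhoy}
  \frac mh=\sinh^2\frac\rho2,\qquad y=e^\rho-1=\frac{2\sqrt m}{\sqrt n-\sqrt m}.
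\end{equation}
Then
\[
  m=\frac{hy^2}{4(1+y)},\qquad\sqrt m\,(\sqrt n-\sqrt m)=\frac{hy}{2(1+y)},\qquad\Lambda=\frac{8\pi\sqrt{mX}}{cy}.
\]
Hence $y\asymp Y$ and $h\asymp c(G+T)$, and the weight is a flat function of $c/C$, $h/(c(G+T))$ and $y/Y$. Separate the first two variables by Mellin inversion. The frequencies exceeding $E^{1/2}$ are negligible. Up to a negligible error, we arrive at
\begin{multline}\label{eq:afterV}
  \Oc\ \lx\ \frac{Z^{1/2}}{CXT(1+Y)^{1/2}}\,\Bigl|\sum_{N'\mid c}c^{i\nu}w_0\Bigl(\frac cC\Bigr)\sum_{h\ge1}\Gc(h;c)\Bigl(\frac hc\Bigr)^{-i\tau}w_0\Bigl(\frac h{c(G+T)}\Bigr)\\
  \times\sum_md(m)d(m+h)W\Bigl(\frac mh\Bigr)\Bigr|
\end{multline}
for some $|\nu|\le E^{1/2}$ and $|\tau-2t|\le E^{1/2}$. Here $w_0\in C_c^\infty(0,\infty)$ is fixed, and
\[
  W\Bigl(\sinh^2\frac\rho2\Bigr)=\Bigl(1+\frac1y\Bigr)^{2it}w\Bigl(\frac yY\Bigr)
\]
with $w$ flat. The Kloosterman sum has become, up to sign, the Gauss sum
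\begin{equation}\label{eq:gauss}
  \Gc(h;c)=\sum_{\substack{x\bmod c\\(x,c)=1}}\bar\chi(x)\e\Bigl(\frac{hx}c\Bigr)=\mathfrak g\sum_{\substack{c=qal\\l\mid h}}l\,\mu(a)\bar\chi(a)\chi(h/l).
\end{equation}
In the last expression $\mathfrak g$ is the Gauss sum of $\bar\chi$, of modulus $q^{1/2}$. It is obtained by removing the condition $(x,c)=1$ with the M\"obius function.

\subsection{The additive divisor problem}
Let $\omega_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$ be the usual harmonic weight of $u_j$, where $\rho_j(1)$ is its first Fourier coefficient when $\|u_j\|=1$. Let $\lambda_\kappa(n)=\sum_{ab=n}(a/b)^{i\kappa}$. For $W\in C_c^\infty(0,\infty)$ put
\[
  \Xi(s)=\frac{\Gamma(s+\half)^2}{\Gamma(2s+1)}\int_0^\infty x^{-1/2-s}\,{}_2F_1\bigl(s+\half,s+\half;2s+1;-1/x\bigr)W(x)\dd x .
\]
Motohashi's formula \cite{Mot94} states that for $h\ge1$
\begin{multline}\label{eq:motohashi}
  \sum_md(m)d(m+h)W\Bigl(\frac mh\Bigr)=\int_0^\infty M_h(x)W(x)\dd x+\sum_{k\ge6}b_k(h)\,\Xi(k-\half)\\
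  +h^{1/2}\sum_j\omega_j\lambda_j(h)L(\half,u_j)^2\,\Theta(\kappa_j)+\frac{h^{1/2}}\pi\int_{-\infty}^\infty\frac{|\zeta(\half+i\kappa)|^4}{|\zeta(1+2i\kappa)|^2}\lambda_\kappa(h)\Theta(\kappa)\dd\kappa .
\end{multline}
Here $\Theta(\kappa)$ is an absolute constant times $\sum_\pm(1\pm i/\sinh\pi\kappa)\,\Xi(\pm i\kappa)$. The function $M_h(x)$ is a polynomial of degree two in $\log x$ and $\log(1+x)$, with coefficients $O(h^{1+\epsilon})$. The numbers $b_k(h)$ come from the holomorphic forms of weight $2k$, and are $O((hk)^{O(1)})$.

\begin{lemma}\label{lem:transform}
Let $W$ be as in \eqref{eq:afterV}, and let $h\le P^{10}$. Then the first two terms on the right of \eqref{eq:motohashi} are negligible, and so are the spectral terms outside the range $|\kappa|\asymp G$. In that range
\[
  \Theta(\kappa)\lx\frac Y{G(1+Y)^{1/2}} .
\]
\end{lemma}

\begin{proof}
With $x=\sinh^2(\rho/2)$, the kernel of $\Xi(s)$ is twice the Legendre function of the second kind of degree $s-\half$ at $\cosh\rho$. A quadratic transformation therefore gives
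\[
  \Xi(s)=\sqrt{\frac\pi2}\,\frac{\Gamma(s+\half)}{\Gamma(s+1)}\int_0^\infty(1+y)^{-s}\Bigl(1+\frac1y\Bigr)^{2it}F_s\Bigl(\frac1{y(y+2)}\Bigr)w\Bigl(\frac yY\Bigr)(\sinh\rho)^{1/2}\dd\rho ,
\]
where $y=e^\rho-1$ and, for any $0<\sigma<\half$,
\[
  F_s(z)={}_2F_1(\half,\half;1+s;-z)=\frac1{2\pi^2i}\int_{(-\sigma)}\frac{\Gamma(1+s)}{\Gamma(1+s+u)}\Gamma(\half+u)^2\Gamma(-u)z^u\dd u .
\]
For $\Real s\ge0$ the gamma ratio in the last integral is $\ll(2+|s|)^\sigma(2+|u|)^{O(1)}e^{\pi|u|/2}$. The other gamma factors decay like $e^{-3\pi|u|/2}$. Thus
\[
  (z\partial_z)^jF_s(z)\ll_{j,\sigma}\bigl((2+|s|)/z\bigr)^\sigma ,
\]
and since $\sigma$ may be arbitrarily small, $F_s$ can be treated as part of the amplitude.

For $s=i\kappa$ the phase is $\vartheta=-\kappa\log(1+y)+2t\log(1+1/y)$, with
\[
  y\frac{d\vartheta}{dy}=-\frac{\kappa y+2t}{1+y},\qquad\frac{d^2\vartheta}{d\rho^2}=\frac{2t(1+y)}{y^2}.
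\]
Put $\Omega=T/(1+Y)\asymp\min(T,G)\gg E$. Unless $|\kappa|\asymp G$, the first expression has size $\asymp\Omega(1+|\kappa|/G)$, which also bounds each $(y\partial_y)^j\vartheta$. Every integration by parts saves this factor, so these $\kappa$ are negligible in total. The pole of $1/\sinh\pi\kappa$ is harmless, because $\zeta(1+2i\kappa)^{-1}$ vanishes at $\kappa=0$.

The same argument with $\kappa=0$ disposes of the term with $M_h$. It also disposes of the holomorphic terms, because $(y\partial_y)^j(1+y)^{-s}\ll_j(1+y)^{-s/2}$ for real $s\ge1$, and $Y\gg1/T$.

Finally let $|\kappa|\asymp G$. We have $\sinh\rho\asymp Y$, so the second derivative test in $\rho$ gives
\[
  \Xi(i\kappa)\lx G^{-1/2}Y^{1/2}\Bigl(\frac{T(1+Y)}{Y^2}\Bigr)^{-1/2}=\frac Y{G(1+Y)^{1/2}} .\qedhere
\]
\end{proof}

\subsection{The discrete spectrum}
We use four known bounds at level one:
\begin{gather*}
  |\lambda_j(n)|\le d(n)n^\theta,\qquad\omega_j\ll\kappa_j^\epsilon,\\
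  L(\half+iv,u_j)\ll(\kappa_j+|v|)^{1/3+\epsilon},\qquad\sum_{\kappa_j\le G}\omega_jL(\half,u_j)^4\ll G^{2+\epsilon}.
\end{gather*}
They are proved in \cite{KS}, \cite{HL}, \cite{JM} and \cite[Chapter 3]{Mot97} respectively.

Insert \eqref{eq:gauss} and \eqref{eq:motohashi} in \eqref{eq:afterV}, and use
\begin{equation}\label{eq:heckeinv}
  \lambda_j(lm)=\sum_{r\mid(l,m)}\mu(r)\lambda_j(l/r)\lambda_j(m/r)
\end{equation}
with $m=h/l$. Write $l=rb$ and $h=r^2bn$. Then $c=qarb$, $l=c/(qa)$ and $h/c=rn/(qa)$, so the sums over $b$ and $n$ separate. They become
\[
  \Mc_j(ar)=\sum_{b:\ N_1\mid arb}\lambda_j(b)b^{i\nu}w_1\Bigl(\frac{qarb}C\Bigr),\qquad
  \Lc_j(H)=\sum_n\frac{\lambda_j(n)\chi(n)}{n^{1/2+i\tau}}w_2\Bigl(\frac nH\Bigr),
\]
where $H=qa(G+T)/r$, $w_1(x)=x^{3/2}w_0(x)$ and $w_2(x)=xw_0(x)$. The coefficient of their product has modulus at most $C^{3/2}(G+T)(ar)^{-1/2}$. Since $G+T=G(1+Y)$, we have
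\[
  \frac{Z^{1/2}}{CXT(1+Y)^{1/2}}\cdot\frac Y{G(1+Y)^{1/2}}\cdot C^{3/2}(G+T)=\frac1{GX^{1/2}} .
\]
By Lemma~\ref{lem:transform}, the contribution of the discrete spectrum to \eqref{eq:afterV} is therefore
\begin{equation}\label{eq:disc}
  \lx\ \frac1{GX^{1/2}}\sum_{a,r}\frac1{(ar)^{1/2}}\sum_{\kappa_j\asymp G}\omega_jL(\half,u_j)^2\,|\Mc_j(ar)|\,|\Lc_j(H)| .
\end{equation}

Put $k=ar/(N_1,ar)$ and $N_2=N_1/(N_1,ar)$. In $\Mc_j(ar)$ we have $b=N_2b'$ with $b'\asymp C/(N'k)$. By \eqref{eq:params} the sum is empty unless $k\ll G$. Apply \eqref{eq:heckeinv} to $\lambda_j(N_2b')$, and express each resulting sum by Mellin inversion on the critical line. This gives
\begin{equation}\label{eq:Mbound}
  \Mc_j(ar)\lx N_1^\theta\,G^{1/3}\Bigl(\frac C{N'k}\Bigr)^{1/2}.
\end{equation}
By Cauchy's inequality, the fourth moment, and Proposition~\ref{prop:twist} with $2T$ in place of $T$,
\begin{equation}\label{eq:Lbound}
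  \sum_{\kappa_j\asymp G}\omega_jL(\half,u_j)^2|\Lc_j(H)|\ \lx\ G\Bigl\{\bigl(G+q^{1/2}\bigr)(1+Y)^{1/2}+a^{1/2}(G+T)^{1/2}\Bigr\}.
\end{equation}

Each $k$ arises from $\lx1$ pairs $(a,r)$, and $k\le ar$. Over the pairs with $k\ll G$ we thus have
\[
  \sum_{a,r}(ark)^{-1/2}\lx1,\qquad\sum_{a,r}k^{-1/2}\lx G^{1/2}.
\]
As $G^{1/2}(G+T)^{1/2}=G(1+Y)^{1/2}$, the expression \eqref{eq:disc} is
\[
  \lx\ N_1^\theta\,G^{1/3}\Bigl(\frac C{N'X}\Bigr)^{1/2}\bigl(G+q^{1/2}\bigr)(1+Y)^{1/2}.
\]
Since $C/X=G/T^2$, this is the right side of \eqref{eq:goal}.

\subsection{The continuous spectrum}
The coefficients $\lambda_\kappa(n)$ also satisfy \eqref{eq:heckeinv}. So \eqref{eq:disc} holds for the continuous spectrum, with the corresponding sums $\Mc_\kappa$ and $\Lc_\kappa$, and with the measure $|\zeta(\half+i\kappa)|^4|\zeta(1+2i\kappa)|^{-2}d\kappa$ on $|\kappa|\asymp G$. By the fourth moment of $\zeta(s)$, this measure has mass $\lx G$.

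The Weyl bound for $\zeta(s)$ gives \eqref{eq:Mbound} for $\Mc_\kappa$. The two poles crossed in the Mellin integral contribute negligibly, because $|\kappa|\gg E$ and $|\nu|\le E^{1/2}$.

If $q=1$, then trivially $\Lc_\kappa(H)\lx H^{1/2}\le a^{1/2}(G+T)^{1/2}$. If $q>1$, we use Mellin inversion and the bound $L(\half+iv,\chi)\ll(q(1+|v|))^{1/6+\epsilon}$ of Petrow and Young \cite{PY}. They give
\[
  \Lc_\kappa(H)\lx(qG)^{1/3}(1+Y)^{1/3}\le\bigl(G+q^{1/2}\bigr)(1+Y)^{1/2}.
\]
Hence \eqref{eq:Lbound} holds here too, and the summation over $a$ and $r$ is unchanged. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:point}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

Now let $T\ge1$ be arbitrary, and let $\lx$ hide a factor $(QT)^\epsilon$. Let $\Sigma(T)$ be the supremum of $\sum_\nu|L(\half+it_\nu,f)|^6$ over the $1$-spaced subsets of $[-T,T]$. The integral in the theorem is at most $\Sigma(T)$, so it is enough to bound this quantity. Lemma~\ref{lem:second}, applied at height $T+K$, gives
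\begin{equation}\label{eq:trivial}
  \sum_\nu\bigl|L(\half+it_\nu,f)\bigr|^2\lx N^{1/2}(T+K),\qquad\Sigma(T)\lx N^{3/2}(T+K)^3 .
\end{equation}

Negative heights are treated by passing to the dual form $\bar f$, and the points with $|L(\half+it_\nu,f)|\le1$ contribute $O(T)$. Outside an initial interval, we sort the other points into $\lx1$ classes. A class consists of $R\ge1$ points in some $[T',2T']$ with $T'\le T$, at which $V\le|L(\half+it_\nu,f)|<2V$.

\subsection{The bound \eqref{eq:main2}}
By \eqref{eq:trivial} the points with $|t_\nu|\le K$ contribute $\lx Q^{3/2}$. For a class with $T'\ge K$, put $B=RV^6$. Theorem~\ref{thm:large} gives
\begin{equation}\label{eq:class}
  B\ \lx\ NT^2+Q\min\bigl(V^4,T^{1/2}V^3\bigr).
\end{equation}
Since $V^6\le B$, we have both $B\lx NT^2+QB^{2/3}$ and $B\lx NT^2+QT^{1/2}B^{1/2}$. Hence $B\lx NT^2+\min(Q^3,Q^2T)$, which proves \eqref{eq:main2}. If $T\ge NK^3$ then $Q^3\le NT^2$, and \eqref{eq:weyl} follows.

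\subsection{The bound \eqref{eq:main1}}
We first show that
\begin{equation}\label{eq:explicit}
  \Sigma(T)\ \lx\ Q^{3/2}T^{9/5}+Q^{373/256}T^2 .
\end{equation}
By \eqref{eq:trivial} the points with $|t_\nu|\le\min(T,K^{5/2})$ contribute $\lx N^{3/2}K^3T^{9/5}$. For a class with $T'\ge K^{5/2}$, Theorem~\ref{thm:point} leaves two cases. If $V^4\lx NT^{4/5}$, then Lemma~\ref{lem:second} gives $RV^6\lx N^{3/2}T^{9/5}$. If $V^4\lx N^{1/2+\theta}T^2$, then \eqref{eq:class} gives
\[
  RV^6\lx NT^2+QN^{3/8+3\theta/4}T^2\ll Q^{373/256}T^2 .
\]
This proves \eqref{eq:explicit}, and in particular $\Sigma(T)\lx Q^{3/2}T^2$.

By \cite[Theorem 1.1]{MV} there is an absolute $\eta_0>0$ such that $L(\half,\pi)\ll C(\pi)^{1/4-\eta_0}$ for every unitary cuspidal representation $\pi$ of $\GL_2$ over $\mathbb Q$, where $C(\pi)$ is the analytic conductor. We may suppose that $\eta_0<\frac1{120}$; by \cite{Yang26} every such value is admissible. Apply this to the twist of $f$ by $|\cdot|^{it}$, whose conductor is $O(QT^2)$. With the second moment in \eqref{eq:trivial} we obtain
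\begin{equation}\label{eq:MV}
  \Sigma(T)\lx(QT^2)^{3/2-4\eta_0}.
\end{equation}

Put
\[
  \eta_1=\frac{2\eta_0}{3-20\eta_0}<\frac1{170}<\frac32-\frac{373}{256}.
\]
If $T\ge Q^{5\eta_1}$, then \eqref{eq:explicit} gives $\Sigma(T)\lx Q^{3/2-\eta_1}T^2$. If $T\le Q^{5\eta_1}$, then \eqref{eq:MV} gives the same bound, because $5\eta_1(1-8\eta_0)-4\eta_0=-\eta_1$. So \eqref{eq:main1} holds for every $\eta<\eta_1$. As $\eta_0\to\frac1{120}$ we have $\eta_1\to\frac1{170}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
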